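\documentclass[12pt]{amsproc}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\I{\mathrel{\mathrm{I}}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}

\title[A counting proof of the Afton--Swartz inequality]{A counting proof of the Afton--Swartz inequality for generalized quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Afton and Swartz proved that, if a thick generalized quadrangle of order $(s,t)$ with $s>t$ has an automorphism of prime order $s+1$, then
\[ s \left\lceil \left\lceil \frac{t^2}{s+1}\right\rceil \frac{s+1}{t} \right\rceil \le t(s+t). \]
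We give a short proof that works directly from the axioms and uses only counting. The idea is to count walks from a point to its image, which shows that the automorphism fixes at most $t+1$ lines. This gives the simpler and stronger inequality $(s+1)\lceil t^2/(s+1)\rceil \le t(t+1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $s$ and $t$ be positive integers. A \textit{generalized quadrangle} $\calQ$ of \textit{order} $(s,t)$ consists of disjoint finite nonempty sets $\calP$ of \textit{points} and $\calL$ of \textit{lines}, with a symmetric incidence relation $\I$ between them, subject to two axioms.

\begin{description}
 \item[Incidence] There are $s+1$ points on every line and $t+1$ lines through every point, and no two points lie on two common lines.
 \item[GQ Axiom] If the point $P$ is not on the line $\ell$, then exactly one line through $P$ meets $\ell$.
\end{description}

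We call $\calQ$ \textit{thick} when $s,t>1$. An \textit{automorphism} of $\calQ$ permutes the points and the lines and preserves incidence. These geometries originate with Tits \cite{Tits}, and the standard reference is \cite{fgq}. For many orders it is unknown whether a generalized quadrangle exists, and one may then ask how symmetric an example could be. In this direction, Afton and Swartz proved the following.

\begin{thm}[{\cite[Theorem 1.1]{AS}}]
\label{thm:main}
Suppose that $s>t>1$ and that $s+1$ is prime. If a generalized quadrangle of order $(s,t)$ admits an automorphism of order $s+1$, then
\begin{equation}
\label{eq:AS}
 s \left\lceil \left\lceil \frac{t^2}{s+1}\right\rceil \frac{s+1}{t} \right\rceil \le t(s+t).
\end{equation}
\end{thm}

Their proof starts from the classification of fixed substructures \cite[2.4.1]{fgq} and eliminates seven of eight types. A pigeonhole argument then produces two sets of lines to which an inequality of Payne \cite{Payne}, obtained by eigenvalue methods, is applied. To our knowledge, no other proof has appeared.

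The proof given here needs no classification, no auxiliary configuration of lines, and no linear algebra. One first-order recurrence takes their place, and it proves more.

\begin{thm}
\label{thm:strong}
Under the hypotheses of Theorem \ref{thm:main}, the automorphism fixes at most $t+1$ lines, and
\begin{equation}
\label{eq:new}
 (s+1)\left\lceil \frac{t^2}{s+1}\right\rceil \le t(t+1).
\end{equation}
\end{thm}

Theorem \ref{thm:main} follows in one line from \eqref{eq:new} and Higman's classical bound $s\le t^2$. That bound is itself contained in \eqref{eq:AS}, whose left side is at least $s(t+1)$ because $s+1$ does not divide $t^2$. We include its standard proof, so that nothing rests on a citation. We also obtain the following strengthening of \cite[Corollary 1.2]{AS}.

\begin{cor}
\label{cor:trans}
Suppose that $s>t>1$ and that $s+1$ is a prime dividing none of $t^2+1,\dots,t^2+t$. Then no generalized quadrangle of order $(s,t)$ has an automorphism of order $s+1$, and none is point-transitive.
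\end{cor}

The central step, Lemma \ref{lem:exact}, says that the automorphism moves exactly $(s+1)(t+1)$ points to collinear points. Benson's congruence \cite{Benson} determines this number modulo $s+t$. The exact value is a special case of a recent trace--rank identity of Ishida \cite[Section 4]{Ishida}, proved with $p$-adic permutation lattices and the Brauer quotient; we do not use that identity. Our contribution is the counting proof of this step and the observation that it yields Theorems \ref{thm:main} and \ref{thm:strong}. Rotating sequences to prove divisibility is an old device, seen in McKay's proof of Cauchy's theorem \cite{McKay}, and closed walks are a known substitute for eigenvalues in strongly regular graphs \cite{Chvatal}. Lemma \ref{lem:nofixed} and the congruence for the number of fixed lines appear in \cite{AS} as well, and we prove both directly.

Section \ref{sect:background} recalls two standard facts, and Section \ref{sect:aut} carries out the count. Both theorems are proved in Section \ref{sect:proof}. Section \ref{sect:conseq} proves Corollary \ref{cor:trans} and shows that \eqref{eq:new} is strictly stronger than \eqref{eq:AS}.

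\section{Background}
\label{sect:background}

Let $\calQ$ have order $(s,t)$. A line $\ell$ meets $t(s+1)$ other lines, and by the GQ Axiom these partition the points off $\ell$ into sets of size $s$. This count and its dual give
\[ |\calP|=(s+1)(st+1), \qquad |\calL|=(t+1)(st+1). \]

The second fact is due to Higman \cite{Higman}. The proof below is Cameron's \cite{Cameron}; see also \cite[1.2.3]{fgq}.

\begin{lem}
\label{lem:Higman}
If $\calQ$ is thick, then $s\le t^2$.
\end{lem}

\begin{proof}
By the GQ Axiom, two disjoint lines are met by exactly $s+1$ common \textit{transversals}, and these are pairwise disjoint. Fix disjoint lines $\ell,\ell'$, and let $\calM$ be the set of lines disjoint from both. Then
\[ |\calM| = |\calL|-2-2t(s+1)+(s+1)=st^2-st+s-t. \]
For $m\in\calM$, let $c(m)$ be the number of transversals of $\ell,\ell'$ that meet $m$. Each transversal meets $(s-1)t$ members of $\calM$, and any two transversals are both met by $s-1$ members. Hence $\sum c(m)=(s^2-1)t$ and $\sum c(m)(c(m)-1)=(s^2-1)s$. By Cauchy--Schwarz,
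\[ 0\le |\calM|\sum c(m)^2-\Big(\sum c(m)\Big)^2=(s^2-1)\,s\,(t-1)(t^2-s). \qedhere \]
\end{proof}

\section{Automorphisms of order $s+1$}
\label{sect:aut}

In this section and the next, $\calQ$ has order $(s,t)$ with $s>t>1$, the number $p=s+1$ is prime, and $x$ is an automorphism of $\calQ$ of order $p$. Note that $p$ divides neither $t-1$ nor $t+1$, since both lie strictly between $0$ and $p$.

\begin{lem}
\label{lem:nofixed}
The automorphism $x$ fixes no point.
\end{lem}

\begin{proof}
Every orbit of $\langle x\rangle$ has size $1$ or $p$. So if $x$ fixes a point $P$, it fixes each of the $t+1<p$ lines through $P$, and then each of the $s<p$ other points on such a line. Thus every point collinear with a fixed point is fixed. By the GQ Axiom, every point is collinear with a point collinear with $P$, and so $x=1$, a contradiction.
\end{proof}

A \textit{walk} of length $k$ is a sequence $v_0\I v_1\I\cdots\I v_k$ of points and lines, with repetitions allowed. For $n\ge1$, let $w_n$ be the number of walks of length $2n$ that start at some point $P$ and end at $P^x$. In particular, $w_1$ is the number of pairs $(P,\ell)$ with $P\I\ell\I P^x$.

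\begin{lem}
\label{lem:exact}
We have $w_1=(s+1)(t+1)$.
\end{lem}

\begin{proof}
Put $\theta=(s+1)(t+1)$. We first compute $w_n$ in terms of $w_1$.

Given a point $P$ and a line $\ell$, consider the walks $P\I m\I R\I\ell$. If $P$ is not on $\ell$, there is exactly one, by the GQ Axiom. If $P$ is on $\ell$, then $m=\ell$ or $R=P$, so there are $(s+1)+(t+1)-1=1+(s+t)$.

A walk counted by $w_{n+1}$ consists of three steps from a point $P$ to a line $\ell$, followed by a \textit{tail} of length $2n-1$ from $\ell$ to $P^x$. The tail can be any walk of length $2n-1$ that starts at a line, and it determines both $\ell$ and $P$. There are $|\calL|(s+1)\theta^{n-1}=(st+1)\theta^n$ tails. Exactly $w_n$ of them have $P\I\ell$, since these are the tails that become walks from $P$ to $P^x$ when $P$ is placed in front. Therefore
\[ w_{n+1}=(st+1)\theta^n+(s+t)w_n. \]
As $st+1=\theta-(s+t)$, this reads $w_{n+1}-\theta^{n+1}=(s+t)(w_n-\theta^n)$, and so
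\begin{equation}
\label{eq:walks}
 w_n-\theta^n=(s+t)^{n-1}(w_1-\theta).
\end{equation}

Now let $n$ be a power of $p$, and define a map $\sigma$ on the walks counted by $w_n$ by
\[ \sigma\colon (v_0,v_1,\dots,v_{2n})\longmapsto (v_2,\dots,v_{2n},v_1^x,v_2^x). \]
The image is again such a walk, because $v_{2n}=v_0^x$. The map $\sigma^n$ applies $x$ to every term. Hence $\sigma^{pn}$ is the identity, while $\sigma^n$ fixes no walk, by Lemma \ref{lem:nofixed}. The size of each orbit of $\langle\sigma\rangle$ thus divides $pn$ but not $n$, and so equals $pn$. In particular, $n$ divides $w_n$.

Since $p$ divides $\theta$, the power $n$ also divides $\theta^n$. Moreover, $s+t\equiv t-1\not\equiv0\pmod p$. By \eqref{eq:walks}, $n$ divides $w_1-\theta$. This holds for every power $n$ of $p$, so $w_1=\theta$.
\end{proof}

\section{Proof of the inequality}
\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
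Let $f$ be the number of lines fixed by $x$. If $\ell$ is fixed, then $P\I\ell\I P^x$ for each of the $s+1$ points $P$ on $\ell$. Hence $(s+1)f\le w_1$, and Lemma \ref{lem:exact} gives $f\le t+1$.

The remaining lines fall into orbits of size $p$, so
\[ f\equiv(t+1)(st+1)\equiv(1+t)(1-t)\not\equiv0\pmod p. \]
Thus $f\ge1$, and $t^2+f-1$ is a multiple of $p$ between $t^2$ and $t^2+t$. The least multiple of $p$ that is at least $t^2$ is $p\lceil t^2/p\rceil$, and \eqref{eq:new} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:new} and Lemma \ref{lem:Higman},
\[ s \left\lceil \left\lceil \frac{t^2}{s+1}\right\rceil \frac{s+1}{t} \right\rceil \le s(t+1)\le st+t^2=t(s+t). \qedhere \]
\end{proof}

\section{Consequences of the inequality}
\label{sect:conseq}

\begin{proof}[Proof of Corollary \ref{cor:trans}]
The prime $s+1$ does not divide $t^2$, so the hypothesis says that \eqref{eq:new} fails. By Theorem \ref{thm:strong}, there is no automorphism of order $s+1$. A point-transitive group would have order divisible by $|\calP|=(s+1)(st+1)$, and would contain such an automorphism by Cauchy's theorem.
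\end{proof}

Exchanging points with lines gives the corresponding statement about line-transitivity when $t>s>1$ and $t+1$ is prime.

Finally, Corollary \ref{cor:trans} applies to orders that Theorem \ref{thm:main} leaves open. Each pair below satisfies $s\le t^2$ and the usual divisibility condition $(s+t)\mid st(s+1)(t+1)$ of \cite[1.2.2]{fgq}. Each also satisfies \eqref{eq:AS} and violates \eqref{eq:new}.
\[
\begin{array}{c|c|c}
 (s,t) & \text{two sides of \eqref{eq:AS}} & \text{two sides of \eqref{eq:new}}\\ \hline
 (6,4) & 36\le 40 & 21>20\\
 (10,5) & 70\le 75 & 33>30\\
 (18,9) & 198\le 243 & 95>90
\end{array}
\]
Hence no generalized quadrangle of any of these orders is point-transitive.

\end{document}
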